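\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\bool}{\{-1,1\}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\poly}{\operatorname{poly}}

\title{Tolerant Junta Testing by Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blais, Canonne, Eden, Levi and Ron proved that $\poly(k,1/\eps)$ queries suffice to tell Boolean functions that are $\eps/16$-close to a $k$-junta from those that are $\eps$-far from all $4k$-juntas. Their proof combines a cutting-plane method for submodular minimization with a lemma on random partitions that rests on the theory of intersecting families.

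We give a short proof whose only outside tools are Parseval's identity and the Chernoff bound. The tester consists of $2k+1$ binary searches, each against a random threshold. It makes $O(k^4\log k/\eps)$ queries, and it improves $\eps/16$ to $\eps/10$ and $4k$ to $2k$. The observation behind the tester also proves the partition lemma we need in a few lines.

The same lemma yields a short proof of the second result of Blais et al., a tradeoff between tolerance and query complexity.
\end{abstract}

\section{Introduction}

A \emph{$k$-junta} is a function $f\colon\bool^n\to\bool$ whose value is determined by some $k$ of its $n$ variables. Fischer et al.~\cite{FKRSS} discovered that juntas can be distinguished from functions that are $\eps$-far from them with a number of queries that does not depend on $n$. Blais~\cite{Bla09} brought this number down to $O(k\log k+k/\eps)$.

These testers may reject a junta in which a small constant fraction of the values has been corrupted. A \emph{tolerant} tester, in the sense of Parnas, Ron and Rubinfeld~\cite{PRR}, has to accept such functions as well. For juntas this seems much harder. With a constant gap between the two distances, the best known bounds are $2^{\tilde O(\sqrt k)}$ non-adaptive queries~\cite{NP} and $2^{\tilde O(k^{1/3})}$ adaptive ones~\cite{CPS}; see~\cite{TY} for lower bounds.

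Blais, Canonne, Eden, Levi and Ron~\cite{BCELR} showed that polynomially many queries are enough if rejection is only required far from somewhat larger juntas. Their main theorem separates functions $\eps/16$-close to a $k$-junta from functions $\eps$-far from all $4k$-juntas. The proof reduces the task to submodular minimization under a cardinality constraint and moves the constraint into the objective. It then builds a noisy separation oracle for the Lov\'asz extension and runs the cutting-plane method of Lee, Sidford and Wong~\cite{LSW}. To eliminate $n$, it quotes a lemma on random partitions, whose proof by Blais, Weinstein and Yoshida~\cite{BWY} uses bounds on the measure of intersecting families.

Later polynomial testers, by De, Mossel and Neeman~\cite{DMN} and by Iyer, Tal and Whitmeyer~\cite{ITW}, allow any additive gap $\gamma$ between the distances. They reject functions far from juntas of size $O(k^2/\gamma^2)$ and $O(k/\gamma^2)$ respectively. As these sizes grow when $\gamma$ shrinks, they do not give the theorem of~\cite{BCELR}.

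\subsection{Our results}

We give an elementary proof of the following strengthening of~\cite[Theorem~1.1]{BCELR}.

\begin{theorem}\label{thm:main}
For all $k\ge1$ and $\eps\in(0,1)$, some algorithm makes $O(k^4\log k/\eps)$ queries to an unknown $f\colon\bool^n\to\bool$ and, with probability at least $2/3$,
\begin{itemize}
\item accepts if $f$ is $\eps/10$-close to a $k$-junta;
\item rejects if $f$ is $\eps$-far from all $2k$-juntas.
\end{itemize}
\end{theorem}

The original statement follows, because $\eps/16<\eps/10$ and every $2k$-junta is a $4k$-junta. With the original parameters our algorithm needs only $O(k^3\log^2k/\eps)$ queries (Remark~\ref{rem:original}). The bound derived in the arXiv version of~\cite{BCELR} is $\tilde O(k^{24}/\eps^4+k^{28})$.

The same tools give a short proof of~\cite[Theorem~1.2]{BCELR}, in which the junta size is not relaxed.

\begin{theorem}\label{thm:tradeoff}
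For all $k\ge1$ and $\eps,\rho\in(0,1)$, some algorithm makes $O\big(\frac{k\log k}{\eps\rho(1-\rho)^k}\big)$ queries to an unknown $f\colon\bool^n\to\bool$ and, with probability at least $2/3$,
\begin{itemize}
\item accepts if $f$ is $\rho\eps/16$-close to a $k$-junta;
\item rejects if $f$ is $\eps$-far from all $k$-juntas.
\end{itemize}
\end{theorem}

For this second theorem the algorithm is essentially that of~\cite{BCELR}, and we simplify its analysis, which used both intersecting families and Baranyai's factorization theorem. We do not revisit their application to isomorphism testing.

\subsection{Overview and techniques}

Let $T\subseteq[n]$ be drawn with probability $\hat f(T)^2$. Up to a constant factor, $\Pr[T\not\subseteq K]$ is the distance from $f$ to the functions that depend only on the variables in $K$. Suppose that $\Pr[T\not\subseteq A]$ is small for an unknown set $A$, while $\Pr[T\not\subseteq K]$ is several times larger for the set $K$ that we currently hold. Conditioned on $T\not\subseteq K$, it is then still likely that $T\subseteq A$. So \emph{the first element of $T\setminus K$ is likely to be a new element of $A$}. We use this observation twice.

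\paragraph{Finding the relevant parts.}
We cannot sample $T$, but we only need the first element of $T\setminus K$. The probability that it exists and is at most $i$ equals the influence of $[i]\setminus K$, which queries can estimate. We can therefore sample it by drawing a random threshold and finding, by binary search, the point where these influences cross the threshold. Adding the result to $K$ and repeating $2k+1$ times is the whole tester. To avoid a dependence on $n$, we search over the parts of a random partition instead of single variables.

\paragraph{Analyzing the partition.}
We must also show that if no small set of variables approximately determines $f$, then no small set of parts does. For this we run the same process on the variables, as a thought experiment. It produces a few distinct variables without looking at the partition, so they rarely share a part. But if a union $A$ of few parts approximately determined $f$, the process would be drawn into $A$ and two of them would share a part.

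\paragraph{Sources of the ideas.}
Random partitions and set-influence come from~\cite{FKRSS}. Collecting relevant parts one at a time by binary search is the plan of Blais's tester~\cite{Bla09}, which searches between two inputs where we search among influences. Collecting variables from samples of $T$ is the basis of the quantum testers of~\cite{AS,BLYYZ}. Closest to our sampling step is~\cite{ITW}, where coordinates are repeatedly sampled according to their normalized influences. That corresponds to a random element of $T$ instead of the first one, and is implemented with coordinate oracles and random restrictions. The increments of a submodular function along a chain form Edmonds's greedy vector~\cite{Edm}, which also appears in the separation oracle of~\cite{BCELR}. Finally, arguing that each random choice is likely to hit a fixed optimum is familiar from Pitt's algorithm for vertex cover~\cite{Pitt}.

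\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects definitions and three standard facts. Section~\ref{sec:parts} proves the partition lemma, and Section~\ref{sec:search} analyzes the tester and proves Theorem~\ref{thm:main}. Section~\ref{sec:tradeoff}, which is not needed for the main theorem, proves Theorem~\ref{thm:tradeoff}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Juntas and influence}

The distance between $f,g\colon\bool^n\to\bool$ is $\Pr_x[f(x)\ne g(x)]$ for uniform $x$. We call $f$ \emph{$\eps$-close} to $g$ if this is at most $\eps$, and \emph{$\eps$-far} from $g$ otherwise.

\paragraph{Notations.}
For $K\subseteq[n]$, put $\overline K=[n]\setminus K$. A partition $I_1,\dots,I_\ell$ of $[n]$ may have empty parts, and for $J\subseteq[\ell]$ we put $\phi(J)=\bigcup_{i\in J}I_i$. In a \emph{random partition}, each variable chooses its part uniformly and independently. Logarithms written $\log$ are binary, and in asymptotic bounds $\log k$ stands for $\log(k+1)$.

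\begin{definition}
An \emph{$S$-pair} $(x,y)$ consists of a uniform $x\in\bool^n$ and a copy $y$ of $x$ in which the coordinates in $S$ are resampled. The \emph{influence} of $S$ on $f$ is $\Inf(S)=2\Pr[f(x)\ne f(y)]$.
\end{definition}

Write $f=\sum_{U\subseteq[n]}\hat f(U)\chi_U$, where $\chi_U(x)=\prod_{i\in U}x_i$. By Parseval's identity the squares $\hat f(U)^2$ sum to $1$. Throughout, $T$ denotes a random set with $\Pr[T=U]=\hat f(U)^2$.

\begin{fact}\label{fact:inf}
Let $S,K\subseteq[n]$, and let $d_K$ be the distance from $f$ to the nearest function that depends only on the variables in $K$. Then
\[
\Inf(S)=\Pr[T\cap S\ne\emptyset]
\qquad\text{and}\qquad
2d_K\le\Inf(\overline K)\le4d_K .
\]
In particular, influence is monotone and subadditive, and $\Inf(\overline K)=\Pr[T\not\subseteq K]$.
\end{fact}

\begin{proof}
For an $S$-pair, $\E[\chi_U(x)\chi_V(y)]$ is $1$ if $U=V$ and $U\cap S=\emptyset$, and is $0$ otherwise. Hence $\Inf(S)=1-\E[f(x)f(y)]=1-\Pr[T\cap S=\emptyset]$. Next, let $\mu\in[0,1/2]$ be the conditional probability of the less likely value of $f(x)$, given the coordinates of $x$ in $K$. Then $d_K=\E[\mu]$ and $\Inf(\overline K)=\E[4\mu(1-\mu)]$.
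\end{proof}

\subsection{Two facts from probability}

\begin{fact}\label{fact:trials}
If each of $r$ successive trials succeeds with probability at least $p\in(0,1)$ given the past, then the number of successes stochastically dominates $\Bin(r,p)$. Moreover, $\Pr[\Bin(2k+1,p)>k]\ge p$ when $p\ge1/2$.
\end{fact}

\begin{proof}
When a trial with conditional success probability $p'\ge p$ succeeds, mark it with probability $p/p'$. The number of marks has law $\Bin(r,p)$. For the second claim, pair each sequence of $2k+1$ outcomes with its opposite. In each pair, the sequence with more than $k$ successes is at least $p/(1-p)$ times as likely as the other.
\end{proof}

\begin{fact}[Chernoff bound; see {\cite[Theorem~2.1]{JLR}}]\label{fact:chernoff}
Let $X$ be binomial, $s\ge0$ and $d>0$. If $\E X\ge s+d$, then $\Pr[X\le s]\le\exp\big(-\frac{d^2}{2(s+d)}\big)$. If $\E X\le s-d$, the same bound holds for $\Pr[X\ge s]$.
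\end{fact}

\section{From variables to parts}\label{sec:parts}

The next lemma says that a random partition is unlikely to make $f$ look much closer to a junta than it is. It takes the place of the lemmas of~\cite{Bla09,BWY}.

\begin{lemma}\label{lem:partition}
Let $r>m\ge1$ be integers, $\alpha>0$ and $p\in(0,1)$. Assume that $\Inf(\overline K)>\alpha$ for every set $K$ of fewer than $r$ variables. Call a partition \emph{bad} if some union $A$ of at most $m$ parts has $\Inf(\overline A)\le(1-p)\alpha$. Then a random partition into $\ell$ parts is bad with probability at most
\[
\frac{\binom r2}{\ell\cdot\Pr[\Bin(r,p)>m]}\;.
\]
\end{lemma}

\begin{proof}
Independently of the partition, choose distinct variables $v_1,\dots,v_r$ as follows. Given $K=\{v_1,\dots,v_{j-1}\}$, draw a fresh $T$ conditioned on $T\not\subseteq K$, and let $v_j=\min(T\setminus K)$. The event we condition on has probability $\Inf(\overline K)>\alpha$, so this is well defined. Let $\mathcal C$ be the event that two of the $v_j$ share a part. Fixing the $v_j$ first, we see that $\Pr[\mathcal C]\le\binom r2/\ell$.

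Now fix instead a bad partition, and a set $A$ that witnesses this. At every step,
\[
\Pr[v_j\notin A\mid v_1,\dots,v_{j-1}]
\le\Pr[T\not\subseteq A\mid T\not\subseteq K]
\le\frac{\Inf(\overline A)}{\Inf(\overline K)}\le1-p .
\]
By Fact~\ref{fact:trials}, more than $m$ of the $v_j$ lie in $A$ with probability at least $\Pr[\Bin(r,p)>m]$. When they do, two of them share a part. Therefore $\Pr[\text{bad}]\cdot\Pr[\Bin(r,p)>m]\le\Pr[\mathcal C]\le\binom r2/\ell$.
\end{proof}

\section{Finding the relevant parts by binary search}\label{sec:search}

Fix a partition $I_1,\dots,I_\ell$ of $[n]$, an integer $k\ge1$ and a number $\beta\in(0,2)$. Set
\[
\eta=\frac{\beta}{100k},\qquad
L=\lceil\log(\ell+1)\rceil,\qquad
q=\Big\lceil\frac{4\beta}{\eta^2}\ln\big(100(2k+1)L\big)\Big\rceil .
\]
To \emph{estimate} $\Inf(S)$, we query $q$ fresh $S$-pairs and return $2X/q$, where $X$ counts the pairs with $f(x)\ne f(y)$.

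\begin{algorithm}[H]
\caption{Random Threshold Search}\label{alg:search}
\begin{algorithmic}[1]
\State $K\gets\emptyset$.
\For{$2k+1$ rounds}
  \State Draw $t$ uniformly from $[0,\,0.9\beta]$. Write $F(i)$ for $\Inf\big((I_1\cup\dots\cup I_i)\setminus K\big)$.
  \State $a\gets0$, $b\gets\ell+1$.
  \While{$b-a>1$}
    \State Estimate $F(c)$ for $c=\lfloor(a+b)/2\rfloor$. If the estimate exceeds $t$, set $b\gets c$; else set $a\gets c$.
  \EndWhile
  \State If $b=\ell+1$, halt and \textsf{accept}. Otherwise set $K\gets K\cup I_b$.
\EndFor
\State \textsf{Reject}.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:search}
Algorithm~\ref{alg:search} makes $O(k^3L\log(2kL)/\beta)$ queries and has the following guarantees.
\begin{enumerate}
\item If $\Inf(\overline{\phi(J)})\le\beta/4$ for some $J\subseteq[\ell]$ with $|J|\le k$, it accepts with probability at least $2/3$.
\item If $\Inf(\overline A)>\beta$ for every union $A$ of at most $2k$ parts, it rejects with probability at least $0.99$.
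\end{enumerate}
\end{proposition}

\begin{proof}
Each round computes at most $L$ estimates, so there are at most $2q(2k+1)L$ queries, which is the stated bound.

Call an estimate of $F(c)$ \emph{misleading} if $|F(c)-t|\ge\eta$ and exactly one of $F(c)$ and the estimate exceeds $t$. Apply Fact~\ref{fact:chernoff} with $s=qt/2$ and $d=q\eta/2$, noting that $s+d\le q\beta/2$. Whatever happened earlier, an estimate is misleading with probability at most
\[
e^{-q\eta^2/(4\beta)}\le\frac1{100(2k+1)L}\;.
\]

\paragraph{Completeness.}
Consider one round, and condition on the earlier ones. Put $F(0)=0$ and $F(\ell+1)=\infty$. Since $F$ is nondecreasing, the intervals $[F(i-1),F(i))$ for $1\le i\le\ell+1$ partition $[0,\infty)$. By Fact~\ref{fact:inf}, for $i\le\ell$ the $i$th interval has length
\[
F(i)-F(i-1)=\Pr[\,I_i\text{ is the first part that meets }T\setminus K\,].
\]
These events are disjoint, and for $i\notin J$ each of them implies $T\not\subseteq\phi(J)$. So the intervals with $i\in[\ell]\setminus J$ have total length at most $\Inf(\overline{\phi(J)})\le\beta/4$.

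Call $t$ \emph{good} if $F(i-1)+\eta\le t\le F(i)-\eta$ for some $i\in J\cup\{\ell+1\}$. This excludes the intervals just counted, at most $2\eta$ from each interval with $i\in J$, and $\eta$ from the last interval. Hence
\[
\Pr[t\text{ is not good}]\le\frac{\beta/4+(2k+1)\eta}{0.9\beta}\le\frac{0.28}{0.9}<0.32 .
\]
If $t$ is good, then $F(c)\le t-\eta$ for $c<i$ and $F(c)\ge t+\eta$ for $c\ge i$. The search therefore ends with $b=i$ unless one of its estimates is misleading, which has probability at most $0.01$. If it ends with $b=i=\ell+1$, the algorithm accepts. If it ends with $b=i\in J$, the algorithm adds $I_i$ to $K$, and this part is new because $F(i)>F(i-1)$.

Say that a round \emph{succeeds} if it adds a new part indexed by $J$, or if the algorithm accepts in that round or has accepted earlier. We have shown that each round succeeds with probability at least $0.67>2/3$ given the past. By Fact~\ref{fact:trials}, more than $k$ of the $2k+1$ rounds succeed with probability at least $2/3$. At most $k$ rounds can add a new part indexed by $J$, so in that case the algorithm accepts.

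\paragraph{Soundness.}
At the start of each round, $K$ is a union of at most $2k$ parts, so $F(\ell)=\Inf(\overline K)>\beta\ge t+\eta$. To accept, the search must end with $a=\ell$, so some estimate of $F(\ell)$ must be at most $t$. Such an estimate is misleading. By a union bound over the at most $(2k+1)L$ estimates, this happens with probability at most $0.01$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:search} with $\beta=8\eps/5$ on a random partition into $\ell=30k^2\cdot5^{2k+1}$ parts. Then $L=O(k)$, so the number of queries is $O(k^4\log k/\eps)$.

Suppose that $f$ is $\eps/10$-close to a $k$-junta, and let $J$ index the at most $k$ parts that contain the junta's variables. Fact~\ref{fact:inf} gives $\Inf(\overline{\phi(J)})\le4\eps/10=\beta/4$, so the algorithm accepts with probability at least $2/3$.

Suppose that $f$ is $\eps$-far from all $2k$-juntas. Fact~\ref{fact:inf} gives $\Inf(\overline K)>2\eps$ whenever $|K|\le2k$. Apply Lemma~\ref{lem:partition} with $r=2k+1$, $m=2k$, $\alpha=2\eps$ and $p=1/5$, so that $(1-p)\alpha=\beta$. The partition is bad with probability at most $\binom{2k+1}2 5^{2k+1}/\ell\le0.1$. If it is not bad, the second item of Proposition~\ref{prop:search} applies. The algorithm thus rejects with probability at least $0.89$.
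\end{proof}

The large number of parts costs little, because the search only has to find a label of $O(k)$ bits. With the original parameters, far fewer parts are needed.

\begin{remark}\label{rem:original}
To separate $\eps/16$-close to a $k$-junta from $\eps$-far from all $4k$-juntas, take $\beta=\eps$ and $\ell=200k^2$. In the first case, $\Inf(\overline{\phi(J)})\le\eps/4=\beta/4$ as above. In the second, Lemma~\ref{lem:partition} with $r=4k+1$, $m=2k$, $\alpha=2\eps$ and $p=1/2$ shows that the partition is bad with probability at most $2\binom{4k+1}2/\ell\le0.1$. Now $L=O(\log k)$, and there are $O(k^3\log^2k/\eps)$ queries.
\end{remark}

\section{Trading tolerance for queries}\label{sec:tradeoff}

For Theorem~\ref{thm:tradeoff} we need a partition into $\poly(k)$ parts that loses nothing in the junta size.\footnote{The parity of $k+1$ variables shows that $\Omega(k^2)$ parts are necessary, since its variables must land in distinct parts. In particular, the version with $k+1$ parts asserted in the note~\cite{Zha} does not hold as stated.}

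\begin{lemma}\label{lem:exact}
Let $f$ be $\eps$-far from all $k$-juntas, and take a random partition into $\ell=60k^2$ parts. With probability at least $0.9$, every union $A$ of at most $k$ parts has $\Inf(\overline A)>2\eps/3$.
\end{lemma}

\begin{proof}
If $\Inf(\overline K)>4\eps/3$ whenever $|K|\le2k$, apply Lemma~\ref{lem:partition} with $r=2k+1$, $m=k$, $\alpha=4\eps/3$ and $p=1/2$. The failure probability is at most $2\binom{2k+1}2/\ell\le0.1$.

Otherwise, fix $K$ with $|K|\le2k$ and $\Inf(\overline K)\le4\eps/3$. With probability at least $1-\binom{2k}2/\ell\ge0.9$, its elements land in distinct parts. Then $|A\cap K|\le k$ for every $A$ as in the statement, and Fact~\ref{fact:inf} gives
$2\eps<\Inf(\overline{A\cap K})\le\Inf(\overline A)+4\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Take a random partition into $\ell=60k^2$ parts, and put
\[
N=\Big\lceil\frac{96\ln(10\ell^k)}{\eps\rho(1-\rho)^k}\Big\rceil,
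\qquad
M=\tfrac12N\eps\rho(1-\rho)^k\ge48\ln(10\ell^k).
\]
As in~\cite{BCELR}, we use one pool of queries for all candidate sets of parts. Repeat the following $N$ times: form $S\subseteq[\ell]$ by including each index independently with probability $\rho$, and query a $\phi(S)$-pair $(x,y)$. For each $J\subseteq[\ell]$ of size $k$, let $X_J$ count the repetitions in which $S\cap J=\emptyset$ and $f(x)\ne f(y)$. Accept if and only if $X_J\le M/2$ for some $J$. The $2N$ queries are within the stated bound.

Fix the partition. Each $X_J$ is binomial, with
\[
\E X_J=\frac{M}{\eps\rho}\cdot\Pr[\,T\text{ meets }\phi(S)\mid S\cap J=\emptyset\,],
\]
where $T$ is independent of $S$. Condition on $S\cap J=\emptyset$. If $T\subseteq\phi(J)$, then $T$ does not meet $\phi(S)$. If not, then $T$ meets some part $I_i$ with $i\notin J$, and $i\in S$ with probability $\rho$. Therefore
\[
\frac M\eps\,\Inf(\overline{\phi(J)})\le\E X_J\le\frac M{\eps\rho}\,\Inf(\overline{\phi(J)}).
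\]
By Fact~\ref{fact:chernoff} with $s=M/2$ and $d=M/6$, if $|\E X_J-M/2|\ge M/6$, then $X_J$ falls on the wrong side of the threshold with probability at most $e^{-M/48}\le1/(10\ell^k)$.

If $f$ is $\rho\eps/16$-close to a $k$-junta, choose $J$ so that $\phi(J)$ contains the junta's variables. Then $\Inf(\overline{\phi(J)})\le\rho\eps/4$ and $\E X_J\le M/4$, so we accept with probability at least $0.9$.

If $f$ is $\eps$-far from all $k$-juntas, Lemma~\ref{lem:exact} shows that with probability at least $0.9$ the partition has $\E X_J>2M/3$ for every $J$. A union bound over the at most $\ell^k$ sets $J$ shows that we reject with probability at least $0.8$.
\end{proof}

\end{document}
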